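\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}

\title{Multi-Cut $\beta$-Deformed Supereigenvalue Models\\ and Topological Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a closed recursion for all correlation functions of formal Neveu-Schwarz supereigenvalue models with arbitrary $\beta$ and any number of cuts, each carrying an even number of eigenvalues. We also show that the free energy is quadratic in the Grassmann couplings only for one cut and $\beta=1$.
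\end{abstract}

\section{Introduction}

The loop equations of Hermitian matrix models are solved by topological recursion \cite{CE1,EO}. The method works for any number of cuts, and it extends to $\beta$-ensembles \cite{CE2,KO,Os2}. Supereigenvalue models \cite{AG} are the supersymmetric counterparts of these models, and they too have a $\beta$-deformation \cite{CHMS}. Can their super-loop equations be solved in the same generality?

Bouchard and Osuga \cite{BO} answered this question for one cut and $\beta=1$; see also the earlier iterative solution \cite{Pl}. In that case the free energy is quadratic in the Grassmann couplings and is determined by a Hermitian model \cite{BB,McA}, so the Eynard-Orantin recursion suffices. They expected this truncation to fail for several cuts, and left the multi-cut problem open. It is raised again in \cite{Os1}, which treats the one-cut Ramond model.

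Two general formalisms have appeared since. The $\mathcal N=1$ super topological recursion \cite{BO2} solves local, undeformed super-loop equations for a given polarization. The superconformal topological recursion \cite{AKOO} lives on global super Riemann surfaces, but it requires a choice of holomorphic parts, and its dilaton equation and variational formula are listed there as open problems. For $\beta\neq1$ there are super-quantum curves \cite{CHMS} and finite-$N$ formulae for moments \cite{WWWZ}. To our knowledge, no recursion on the spectral curve has been shown to compute either the multi-cut or the $\beta$-deformed models.

The main obstacle is a space of fermionic zero modes. With $s$ cuts, the super-loop equations determine a correlation function in each argument only modulo an $s$-dimensional space $\cN$. For a bosonic argument the filling fractions remove the ambiguity. Fermions have no filling fractions, so a function of $m$ fermionic arguments remains ambiguous by an element of $\Lambda^m\cN$, at every genus. For one cut this space is zero.

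Our main result, Theorem \ref{main}, is a recursion that removes this ambiguity and computes every correlation function, for all $s\geq1$ and $\beta>0$. It rests on three new facts. First, the planar fermionic two-point function is an explicit algebraic function of the branch points (Proposition \ref{p:S}). Second, derivatives with respect to filling fractions are $\cB$-periods for every $\beta$, zero modes included (Proposition \ref{p:var}). Third, the unknown zero modes cancel from one side of the resulting dilaton equation, which therefore computes them (Lemma \ref{l:drop}). We also prove that the truncation holds only when $s=1$ and $\beta=1$ (Theorem \ref{t:trunc}), which confirms the expectation of \cite{BO}.

Section 2 defines the models and derives their topological expansion and super-loop equations. Section 3 computes the spectral curve and the two-point functions. The recursion is obtained in section 4, and section 5 lists what remains open. The longer derivations are collected in the appendices.

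\section{Multi-Cut Supereigenvalue Models}

\subsection{Formal Models}

\subsubsection{Partition Function and Free Energy}

Let $V$ be a polynomial of degree $d$, and let $\Psi(x)=\sum_k\xi_{k+\frac12}x^k$ be a polynomial with Grassmann coefficients. For $\beta>0$ we consider
\begin{equation}\label{Z}
\mathcal Z\overset{\rm formal}{=}\int\prod_i d\lambda_i\,d\theta_i\prod_{i<k}(\lambda_i-\lambda_k-\theta_i\theta_k)^\beta\,
e^{-\frac{\sqrt\beta}{\hbar}\sum_i(V(\lambda_i)+\Psi(\lambda_i)\theta_i)} .
\end{equation}
As for Hermitian models (see for instance \cite{KMT}), the multi-cut model is defined by expanding around a saddle point. Choose distinct zeros $e_1,\dots,e_s$ of $V'$ with $u_j=V''(e_j)\neq0$. Divide the eigenvalues into groups of sizes $2N_1,\dots,2N_s$, and write $\lambda_i=e_j+\mu_i$ in the $j$th group. We set
\begin{equation}
t_j=2N_j\hbar\sqrt\beta,\qquad Q=\beta^{1/2}-\beta^{-1/2},\qquad
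p^j_k=\hbar\sqrt\beta\sum_i\mu_i^k,\qquad \pi^j_k=\hbar\sqrt\beta\sum_i\theta_i\mu_i^k,
\end{equation}
where the sums run over the $j$th group, so that $p_0^j=t_j$. The resolvents are
\begin{equation}
\rho(x)=\sum_{j}\sum_{k\geq0}\frac{p^j_k}{(x-e_j)^{k+1}},\qquad
\psi(x)=\sum_{j}\sum_{k\geq0}\frac{\pi^j_k}{(x-e_j)^{k+1}} .
\end{equation}
Fix small disjoint discs $D_j$ centred at $e_j$ and containing no other zero of $V'$. We write $\oint_j=\frac1{2\pi i}\int_{\partial D_j}$ and $\oint=\sum_j\oint_j$. On formal series, $\oint_j$ is the residue at $e_j$. All other variables lie outside the contours unless we say otherwise.

Up to a constant, the integrand of \eqref{Z} is a product of $s$ Gaussian integrands, with potentials $u_j\mu^2/2$, times $\exp\hbar^{-2}(\mathcal I-\oint\Psi\psi\,dx)$, where
\begin{equation}\label{I}
\mathcal I=-\sum_j\sum_{k\geq3}\frac{V^{(k)}(e_j)}{k!}p^j_k
+\sum_{j<l}\oint_j dx\oint_l dx'\left(\rho(x)\rho(x')\log\frac{x-x'}{e_j-e_l}-\frac{\psi(x)\psi(x')}{x-x'}\right).
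\end{equation}
We define $\mathcal Z$ by expanding this exponential and taking normalized Gaussian expectation values. Each group is integrated over the chamber $\mu_1>\mu_2>\cdots$, with $u_j>0$. The results turn out to be polynomial in $1/u_j$, so they extend to all $u_j\neq0$. The free energy is $\mathcal F=\log\mathcal Z$. The model of \cite{BO} is the case $s=1$, $\beta=1$, with $\hbar=t/N$ and $t_1=2t$.

The Gaussian normalization is non-zero. Indeed, the Grassmann integral is a positive function times $\pm{\rm Pf}\big(1/(\mu_i-\mu_k)\big)$. Let $H$ be the square of this Pfaffian. Since the Pfaffian is antisymmetric in the $\mu_i$, partial fractions in $\mu_1$ give $H=\sum_{k>1}H_{1k}/(\mu_1-\mu_k)^2$, where $H_{1k}$ is the same function with $\mu_1,\mu_k$ omitted. So $H>0$ by induction, and the Pfaffian has constant sign on the chamber.

We give $\hbar$ and $t_j$ degree $1$, $p^j_k$ degree $1+\frac k2$, and $\pi^j_k$ degree $\frac54+\frac k2$. Every monomial of $\hbar^{-2}\mathcal I$ then has degree at least $\frac12$, and only finitely many have a given degree. We denote by $\vev{\cdot}$ and $\vev{\cdot}_c$ the expectation values and cumulants at $\Psi=0$.

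\subsubsection{Super-Virasoro Constraints}

Let $f$ be given by a polynomial on each disc, chosen independently for different discs, and define
\begin{equation}
L_f=\sum_i\Big(f(\lambda_i)\partial_{\lambda_i}+\tfrac12f'(\lambda_i)\theta_i\partial_{\theta_i}\Big),\qquad
G_f=\sum_if(\lambda_i)(\partial_{\theta_i}-\theta_i\partial_{\lambda_i}).
\end{equation}
For every polynomial $\cO$ in the $p^j_k,\pi^j_k$,
\begin{align}
-\hbar^2\vev{L_f\cO}&=\oint f\,\big\langle\big(\tfrac12\rho^2-V'\rho+\tfrac12\psi'\psi+\tfrac12\hbar Q\rho'\big)\cO\big\rangle\,dx,\label{L}\\
\hbar^2\vev{G_f\cO}&=\oint f\,\big\langle\big(\rho\psi-V'\psi+\hbar Q\psi'\big)\cO\big\rangle\,dx.\label{G}
\end{align}
These are the Ward identities of \cite{AG,CHMS}, localized at each $e_j$. They are derived in Appendix~\ref{a:ward}.

\subsubsection{Correlation Functions and Topological Expansion}

Let $J=(x_1,\dots,x_n)$ and $K=(X_1,\dots,X_m)$, with $n+m\geq1$.

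\begin{prop}\label{p:exp}
There is an expansion
\begin{equation}
\vev{\rho(x_1)\cdots\rho(x_n)\psi(X_1)\cdots\psi(X_m)}_c=\sum_{g\in\frac12\mathbb Z_{\geq0}}\hbar^{2g-2+2n+2m}\,W_{g,n|m}(J|K).
\end{equation}
Each $W_{g,n|m}$ is a power series in $t=(t_1,\dots,t_s)$ without constant term. Its coefficients are rational in each argument, have poles only at the $e_j$, and vanish at infinity. It is zero if $m$ is odd, or if $Q=0$ and $g\notin\mathbb Z$.
\end{prop}

\begin{proof}
Consider first a single Gaussian group with $e=0$, and take $f=x^{k-1}$ with $k\geq1$ in the connected form of \eqref{L} and \eqref{G}. This expresses $u$ times an $r$-point cumulant containing $p_k$ or $\pi_k$ through four kinds of terms: $(r+1)$-point cumulants, products of two cumulants with $r+1$ entries in total, $\hbar Q$ times $r$-point cumulants, and $\hbar^2$ times $(r-1)$-point cumulants. The degree is preserved and the sum of the lower indices drops. We end at cumulants of $p_0$ and $\pi_0$, of which only $\vev{p_0}=t$ is non-zero. Hence a Gaussian $r$-point cumulant is $\hbar^{2r-2}$ times a polynomial in $t,\hbar Q,\hbar^2,1/u$, and it has the same degree as its entries.

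A cumulant of the full model is a sum over connected graphs. The vertices are Gaussian cumulants, the edges are the bilinear terms of $\hbar^{-2}\mathcal I$, and the linear terms are extra legs. A graph with $r$ external legs and $h$ loops carries $\hbar^{2r-2+2h}$ times a polynomial in $t,\hbar Q,\hbar^2$. Only finitely many graphs and external indices contribute in each degree. Finally, everything vanishes when all $N_j=0$.
\end{proof}

We call $\chi=2g-2+n+m$ the \emph{level} of $W_{g,n|m}$, and we omit the indices $n|m$ when the arguments show them. Let $\delta_U$ be the derivative along $V\to V+\varepsilon U$ at fixed $t$, for a polynomial $U$, and let $E=\sum_jt_j\partial_{t_j}$. Then
\begin{align}
\oint_jW_{g,n+1|m}(x,J|K)\,dx&=t_j\,\delta_{g,0}\delta_{n,0}\delta_{m,0},\label{per}\\
\delta_UW_{g,n|m}(J|K)&=-\oint U(x)W_{g,n+1|m}(x,J|K)\,dx,\label{ins}\\
(\delta_V+E)W_{g,n|m}&=-\chi\,W_{g,n|m}.\label{hom}
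\end{align}
The first equation holds because $p^j_0$ is a constant. The second follows by differentiating the integrand; the motion of the $e_j$ contributes a total derivative $L_f$ with $f$ locally constant. The third holds because rescaling $V$ and $\hbar$ by a common factor preserves the integrand and rescales $t,\rho,\psi$ by that factor.

Setting $\Psi=0$ loses nothing. Expanding in the nilpotent $\Psi$, the correlation functions of \eqref{Z} are the finite sums
\begin{equation}\label{Psi}
W^\Psi_{g,n|m}(J|K)=\sum_{q\geq0}\frac{(-1)^q}{q!}\oint\!\cdots\!\oint\Psi(w_q)\cdots\Psi(w_1)\,W_{g,n|m+q}(J|w_1,\dots,w_q,K)\,dw_1\cdots dw_q .
\end{equation}

\subsection{Failure of the Quadratic Truncation}

We first show that the truncation used in \cite{BO} is not available.

\begin{thm}\label{t:trunc}
Let all $N_j\geq1$. The free energy is at most quadratic in the Grassmann couplings for every $\Psi$ if and only if $s=1$ and $\beta=1$. More precisely, up to terms of higher degree,
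\begin{align}
\vev{\pi_0\pi_1\pi_2\pi_3}_c&=\frac{\hbar^7Q\,t_1}{u_1^4}&&(s=1),\label{q1}\\
\vev{\pi^1_0\pi^1_2\pi^2_0\pi^2_2}_c&=\frac{4\hbar^6\,t_1t_2}{u_1^2u_2^2(e_1-e_2)^2}&&(s\geq2).\label{q2}
\end{align}
In particular, with several cuts the truncation already fails at genus zero.
\end{thm}

\begin{proof}
The truncation for $s=1$, $\beta=1$ is proved in \cite{McA} and \cite[Appendix A]{BO}. The quartic part of $\mathcal F$ is proportional to $\vev{(\oint\Psi\psi\,dx)^4}_c$, and polynomials realize arbitrary finite jets at the $e_j$. So it suffices to prove \eqref{q1} and \eqref{q2}.

The leading term of \eqref{q1} is Gaussian. Set $u=1$; the power of $u$ is restored by rescaling $\mu$. Equations \eqref{L} and \eqref{G} with $f=1,x,x^2$ give
\begin{gather*}
\vev{p_2}=\tfrac12t(t-\hbar Q),\qquad \vev{\pi_0\pi_1}=\hbar^2t,\qquad \vev{\pi_0\pi_3}=\tfrac12\hbar^2t(3t-5\hbar Q),\qquad\vev{p_1\pi_0\pi_2}_c=2\hbar^4t,\\
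\vev{p_2\pi_0\pi_3}_c=4\hbar^2\vev{\pi_0\pi_3},\qquad
\vev{p_3\pi_0\pi_2}_c=3\hbar^4\vev{p_2}+3\hbar^2\vev{\pi_0\pi_3}.
\end{gather*}
Then \eqref{G} with $f=1$ and $\cO=\pi_0\pi_2\pi_3$ gives
\[
\vev{\pi_0\pi_1\pi_2\pi_3}_c=\hbar^2\big(\vev{p_3\pi_0\pi_2}_c-\vev{p_2\pi_0\pi_3}_c\big)=\hbar^7Qt .
\]

A graph contributing to \eqref{q2} must join groups $1$ and $2$ and leave an even number of fermions in each group. In lowest degree there are two possibilities. Two edges $\pi_0^1\pi_0^2$ contribute zero, because this monomial squares to zero. A single edge $\hbar^{-2}p^1_1p^2_1/(e_1-e_2)^2$, together with $\vev{p_1\pi_0\pi_2}_c=2\hbar^4t/u^2$, gives \eqref{q2}.
\end{proof}

\subsection{Super-Loop Equations}

Define
\begin{equation}
y=W_{0,1|0}-V',\qquad B(x,x')=W_{0,2|0}(x,x'|)+\frac1{(x-x')^2},\qquad S(x,x')=W_{0,0|2}(|x,x')+\frac1{x-x'} .
\end{equation}
Put $\omega_{0,2|0}=B$, $\omega_{0,0|2}=S$, and $\omega_{g,n|m}=W_{g,n|m}$ otherwise. We introduce
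\begin{align}
R^B_g(x;J|K)={}&\tfrac12W_{g-1}(x,x,J|K)+\tfrac12\partial_xW_{g-1}(J|x,x',K)\big|_{x'=x}+\tfrac Q2\partial_xW_{g-\frac12}(x,J|K)\nonumber\\
&+\tfrac12\sum^*\pm\Big(\omega_{g_1}(x,J_1|K_1)\,\omega_{g_2}(x,J_2|K_2)-\partial_x\omega_{g_1}(J_1|x,K_1)\,\omega_{g_2}(J_2|x,K_2)\Big),\label{RB}\\
R^F_g(x;J|K)={}&W_{g-1}(x,J|x,K)+Q\,\partial_xW_{g-\frac12}(J|x,K)+\sum^*\pm\,\omega_{g_1}(x,J_1|K_1)\,\omega_{g_2}(J_2|x,K_2).\label{RF}
\end{align}
The sums run over $g_1+g_2=g$, $J_1\sqcup J_2=J$ and $K_1\sqcup K_2=K$. The sign is that of the shuffle $K\mapsto(K_1,K_2)$, and the star excludes terms with a factor $\omega_{0,1|0}$. Functions of negative genus are zero. The super-loop equations (Appendix~\ref{a:ward}) state that
\begin{equation}\label{loop}
y(x)^2,\qquad y(x)\,\omega_g(x,J|K)+R^B_g(x;J|K),\qquad y(x)\,\omega_g(J|x,K)+R^F_g(x;J|K)
\end{equation}
are regular at every $x=e_j$. The second expression is used for $(g,J,K)\neq(0,\emptyset,\emptyset)$.

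We also need a global form. Write $W(x,I)$ for a correlation function of level $\chi\geq0$ with one argument $x$, of either type, singled out. Summing the polar parts of \eqref{loop} at the $e_j$ gives
\begin{equation}\label{global}
y(x)W(x,I)+[V'(x)W(x,I)]_++\widetilde R(x,I)=0 .
\end{equation}
Here $[\cdot]_+$ is the polynomial part at $x=\infty$. It has degree at most $d-2$, and at most $d-3$ if $x$ is bosonic, by \eqref{per}. The function $\widetilde R$ contains the terms of \eqref{RB} or \eqref{RF} with $W$ in place of $\omega$. It also contains the polar parts of the terms $f(x)/(x-x_i)$ and $f(x)/(x-x_i)^2$, which are
\begin{equation}\label{dd}
\frac{f(x)-f(x_i)}{x-x_i}\qquad\text{and}\qquad\partial_{x_i}\frac{f(x)-f(x_i)}{x-x_i} .
\end{equation}
In these terms $f$ is a correlation function of level $\chi-1$, or its derivative. A bosonic $x_i\in I$ produces just one such term, of the second kind, with $f(x)=W(x,I\setminus x_i)$.

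\section{Spectral Curve and Unstable Cases}

We call a series in $t$ \emph{convergent} if, however small the discs are, it converges for small enough $t$, uniformly outside the discs and locally uniformly in $V$. Each statement below involves finitely many series, and $t$ is taken small enough for those.

\subsection{Planar Limit and Spectral Curve}

The planar equation is that of a Hermitian model, and its solution is standard.

\begin{lem}\label{l:curve}
We have
\begin{equation}\label{curve}
y=M(x)\sqrt{\sigma(x)},\qquad \sigma=\prod_{j=1}^s\sigma_j,\qquad\sigma_j=(x-a_j)(x-b_j),
\end{equation}
where $\sqrt\sigma\sim x^s$ and $M$ is a polynomial of degree $d-1-s$. The coefficients of $M$ and $\sigma_j$ are convergent. At $t=0$ we have $\sigma_j=(x-e_j)^2$ and $M(e_j)\neq0$. Moreover
\begin{equation}\label{width}
(a_j-b_j)^2=\frac{8t_j}{u_j}\big(1+O(t)\big).
\end{equation}
\end{lem}

\begin{proof}
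By \eqref{loop}, $y^2$ is a polynomial in $x$, equal to $V'^2$ at $t=0$. Hensel's lemma gives the factors $\sigma_j$. The square of $M=y/\sqrt\sigma$ is then a regular unit at each $e_j$, so $M$ is a polynomial.

The $d+s$ coefficients of $M$ and $\sigma_j$ obey the $d+s$ analytic equations $[y]_+=-V'$ and $\oint_jy\,dx=t_j$. At $t=0$ a variation $\delta y$ has at most simple poles at the $e_j$, so it vanishes if it preserves these equations. Then $\delta M/M+\frac12\sum_j\delta\sigma_j/(x-e_j)^2=0$, which forces $\delta\sigma_j=\delta M=0$. The implicit function theorem now gives convergence. Expanding $\sqrt{\sigma_j}$ in powers of $(a_j-b_j)^2$ gives $t_j=\frac18(a_j-b_j)^2(u_j+O(t))$.
\end{proof}

When all $t_j\neq0$, the Riemann surface $\Sigma$ of $\sqrt\sigma$ has genus $s-1$. It consists of the physical sheet $\Sigma_+$ and a second sheet $\Sigma_-$, glued along the cuts $[a_j,b_j]$. We write $\infty_\pm$ for the points at infinity, $z_i$ for a point over $x_i$, and $z\mapsto\bar z$ for the hyperelliptic involution.

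\subsection{Zero Modes and the Bosonic Two-Point Function}

The space of \emph{zero modes} is
\begin{equation}
\cN=\{P(x)/\sqrt{\sigma(x)}\ :\ \deg P<s\}.
\end{equation}
It has a basis $\eta_j$ with $\oint_k\eta_j\,dx=\delta_{jk}$, since at $t=0$ we can take $\eta_j=1/(x-e_j)$. We define
\begin{equation}\label{PK}
\sP f=\sum_j\eta_j\oint_jf\,dx,\qquad
(\sK R)(x_0)=(1-\sP)\left[\frac1{\sqrt{\sigma(x_0)}}\oint\frac{R(x)\,dx}{(x-x_0)M(x)}\right].
\end{equation}

\begin{lem}\label{l:inv}
Let $f$ be holomorphic off the cuts and vanish at infinity, or let it be a formal series as in Proposition \ref{p:exp}. If $yf+R$ is regular in the discs, then $(1-\sP)f=\sK R$.
\end{lem}

\begin{proof}
We have $\oint(\sqrt\sigma f+R/M)\,dx/(x-x_0)=0$. Moving the contour to infinity, the first term equals $-(\sqrt\sigma f)(x_0)$ plus a polynomial of degree less than $s$. Divide by $\sqrt{\sigma(x_0)}$ and apply $1-\sP$.
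\end{proof}

By \eqref{per}, the lemma determines $W_{0,2|0}$ and shows that it converges. Since $\sqrt{\sigma(x)}B(x,x')$ is rational in $x$, the differential $B\,dx$ is odd under the involution. Its only poles are at $z'$ and $\bar z'$, and its periods $\oint_j$ vanish. Hence
\begin{equation}\label{B}
B(x,x')\,dx\,dx'=\mathbf B(z,z')-\mathbf B(z,\bar z'),
\end{equation}
where $\mathbf B$ is the fundamental bidifferential of $\Sigma$, normalized on the cycles $\partial D_j\subset\Sigma_+$ \cite{Fay}.

\subsection{Varying the Potential}

Fermionic periods do not vanish, so the same argument fixes $S$ only modulo $\Lambda^2\cN$. We will find the missing part from its dependence on $V$.

For a polynomial $U$, the function $\delta_Uy=\delta_U(y^2)/2y$ has zero periods. Let $\Phi$ be the primitive of $-\delta_Uy$ near $\partial D_j$ with $\oint_j\Phi\,dx/\sqrt{\sigma_j}=0$; it is holomorphic in $t$. For $t_j\neq0$ it equals $-\int_{a_j}^x\delta_Uy\,dx$, which is $\sqrt{\sigma_j}$ times a holomorphic function on $D_j$. So $v=\Phi/y$ is holomorphic on the discs, also at $t_j=0$ by continuity, and
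\begin{equation}
\delta_Uy=-(vy)',\qquad \delta_Ua_j=v(a_j),\qquad\delta_Ub_j=v(b_j).
\end{equation}
On each contour, $vy-U$ is a constant plus $-\int_\infty^x\delta_UW_{0,1|0}\,dx$. The latter is holomorphic outside the discs and vanishes at infinity. Therefore, if $f$ in Lemma \ref{l:inv} has zero periods,
\begin{equation}\label{vR}
-\oint Uf\,dx=-\oint vyf\,dx=\oint vR\,dx .
\end{equation}

Let $\cL_v=v\partial_x+\frac12v'$. If $\eta=f/\sqrt{\sigma_j}$ with $f$ holomorphic near the $j$th cut, we set
\begin{equation}
\ell_j\eta=\tfrac12\big(f(a_j)+f(b_j)\big).
\end{equation}
At $t=0$ we have $\ell_j\eta_k=\delta_{jk}$, so the $\ell_j$ are coordinates on $\cN$. A direct computation gives
\[
\sqrt{\sigma_j}\,(\delta_U+\cL_v)\eta=\delta_Uf+vf'+\frac f2\left(v'-\frac{v(x)-v(a_j)}{x-a_j}-\frac{v(x)-v(b_j)}{x-b_j}\right).
\]
Evaluating at $a_j$ and $b_j$, we obtain
\begin{equation}\label{flat}
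\ell_j(\delta_U+\cL_v)\eta=(\delta_U-\kappa_j)\,\ell_j\eta,\qquad
\kappa_j=\frac{v(a_j)-v(b_j)}{2(a_j-b_j)}=\tfrac12\delta_U\log(a_j-b_j).
\end{equation}

\subsection{The Fermionic Two-Point Function}

Write $c_j^+=a_j$ and $c_j^-=b_j$. For $\epsilon\in\{\pm\}^s$ define
\begin{equation}
r_\epsilon(x)=\prod_j\frac{x-c_j^{\epsilon_j}}{\sqrt{\sigma_j(x)}},\qquad
w_\epsilon=\prod_{j<k}\left(\frac{(c_j^{\epsilon_j}-c_k^{\epsilon_k})(c_j^{-\epsilon_j}-c_k^{-\epsilon_k})}{(e_j-e_k)^2}\right)^{1/2},
\end{equation}
where each factor of $w_\epsilon$ tends to $1$ as $t\to0$. The form of the next formula is suggested by the Ising conformal blocks of Ardonne and Sierra \cite{AS}, with a spin field at each branch point. What we prove is that the eigenvalue model selects it.

\begin{prop}\label{p:S}
\begin{equation}\label{S}
S(x,x')=\frac1{x-x'}\,\frac{\sum_\epsilon w_\epsilon\,r_\epsilon(x)\,r_{-\epsilon}(x')}{\sum_\epsilon w_\epsilon}.
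\end{equation}
Moreover, $\ell_jS(\cdot,x')=0$ for all $j$.
\end{prop}

\begin{proof}
Call the right-hand side $S_0$. It is antisymmetric. It is invariant under each exchange $a_j\leftrightarrow b_j$, so it is a power series in $t$. Since $r_\epsilon r_{-\epsilon}=1$, the function $S_0-1/(x-x')$ is holomorphic off the cuts and vanishes at infinity. Also $yS_0$ is regular in the discs. By Lemma \ref{l:inv}, $\zeta=S-S_0$ lies in $\Lambda^2\cN$, with coefficients that are formal series in $t$.

Next we check that $\ell_1S_0=0$; the other $\ell_j$ are treated in the same way. Write $\epsilon=(\epsilon_1,\alpha)$, and let $r_\alpha$ be $r_\epsilon$ without its first factor. Only $\epsilon_1=-$ contributes at $a_1$, and only $\epsilon_1=+$ at $b_1$. This gives
\[
\ell_1S_0(\cdot,x')=\frac{a_1-b_1}{2\sqrt{\sigma_1(x')}\sum_\epsilon w_\epsilon}\sum_\alpha\Big(w_{+,\alpha}\,r_\alpha(b_1)-w_{-,\alpha}\,r_\alpha(a_1)\Big)r_{-\alpha}(x').
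\]
The ratios $w_{+,\alpha}/w_{-,\alpha}$ and $r_\alpha(a_1)/r_\alpha(b_1)$ have the same square, and both tend to $1$ as $t\to0$. So every term vanishes. It follows that $h_j(x)=\ell_jS(\cdot,x)=\ell_j\zeta(\cdot,x)$ lies in $\cN$, and it remains to prove that $h_j=0$.

By \eqref{ins}, \eqref{vR} and \eqref{RB},
\[
\delta_US(X_1,X_2)=\oint v(x)R^B_0(x;|X_1,X_2)\,dx=\oint S(x,X_1)\,\cL_vS(x,X_2)\,dx .
\]
Move $X_1$ inside the contour. The pole of $S(x,X_1)$ turns the left-hand side into $(\delta_U+\cL_v)S(X_1,X_2)$, with $\cL_v$ acting on $X_1$. Apply $\ell_j$ in $X_1$, use \eqref{flat}, and integrate by parts:
\begin{equation}\label{hode}
(\delta_U-\kappa_j)h_j(X)=\oint S(x,X)\,\cL_vh_j(x)\,dx .
\end{equation}
Now take $U=V$, so that $\delta_Vh_j=-Eh_j$ by \eqref{hom}. At $t=0$ we have $S(x,X)=1/(x-X)$, and on each $D_l$
\[
v=-\frac{V(x)-V(e_l)}{V'(x)}=-\tfrac12(x-e_l)+O\big((x-e_l)^2\big).
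\]
In particular $\kappa_j=-\frac14$ at $t=0$. Suppose that $h_j\neq0$, and let $h=\sum_l\gamma_l/(x-e_l)$ be its term of lowest degree $k$ in $t$. The polar part of $\cL_vh$ is $h/4$, so \eqref{hode} gives $(-k+\frac14)h=-\frac14h$. Thus $k=\frac12$, which is impossible for a power series. Hence all $h_j$ vanish, and $\zeta=0$.
\end{proof}

\section{Topological Recursion}

We order the correlation functions by level. Within a level, those with $n\geq1$ come first, followed by the $W_{g,0|m}$ in order of increasing $g$.

\subsection{Recursion Modulo Zero Modes}

Apart from the cases already computed, a function with a bosonic argument is given by Lemma \ref{l:inv} and \eqref{per}:
\begin{equation}\label{recB}
W_{g,n+1|m}(x_0,J|K)=\big(\sK R^B_g(\cdot\,;J|K)\big)(x_0).
\end{equation}
The right-hand side involves lower levels only.

Now consider $W_{g,0|m}$ with $\chi\geq1$. Let $\sP_i$ be $\sP$ acting on $X_i$, and split
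\begin{equation}
W_{g,0|m}=\widehat W_{g,0|m}+\zeta,\qquad\zeta=\sP_1\cdots\sP_mW_{g,0|m}\in\Lambda^m\cN .
\end{equation}
We use antisymmetry in the way that \cite{BO2} does for a single zero mode. Since $1-\sP_1\cdots\sP_m=\sum_i\sP_1\cdots\sP_{i-1}(1-\sP_i)$, Lemma \ref{l:inv} gives
\begin{equation}\label{recF}
\widehat W_{g,0|m}(|K)=\sum_{i=1}^m(-1)^{i-1}\,\sP_1\cdots\sP_{i-1}\big(\sK R^F_g(\cdot\,;|K\setminus X_i)\big)(X_i).
\end{equation}
This also involves lower levels only. If $m>s$ then $\zeta=0$, and nothing is missing.

To find $\zeta$ when $m\leq s$, we look one level up, at $W_{g,1|m}$. Let $\widehat R^B_g(x;|K)$ be $R^B_g(x;|K)$ with $W_{g,0|m}$ replaced by $\widehat W_{g,0|m}$. Every other function in this expression precedes $W_{g,0|m}$: those of level $\chi$ either have a bosonic argument or equal $W_{g-1,0|m+2}$. In \eqref{RB} the function $W_{g,0|m}$ is paired only with $S$, so
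\begin{equation}\label{split}
W_{g,1|m}=\sK\widehat R^B_g+\sK R[\zeta],\qquad
R[\zeta]=\frac12\sum_{i=1}^m\Big(S(x,X_i)\,\partial_x\zeta_i-\partial_xS(x,X_i)\,\zeta_i\Big),
\end{equation}
where $\zeta_i$ is $\zeta$ with $X_i$ replaced by $x$.

\begin{lem}\label{l:conv}
Every $W_{g,n|m}$ is convergent.
\end{lem}

\begin{proof}
We use induction. By \eqref{recB} and \eqref{recF}, only the vector $c$ of periods $\oint_{j_1}\cdots\oint_{j_m}W_{g,0|m}$, which are the coefficients of $\zeta$, needs an argument. Equations \eqref{ins} and \eqref{hom} give $(E+\chi)W_{g,0|m}=\oint VW_{g,1|m}\,dx$. Inserting \eqref{split} and taking periods, we find $Ec=Ac+b$ with $A$ and $b$ convergent. Let $|c_k|$ be the supremum on the unit polydisc of the part of $c$ of degree $k$. There are constants $C,r$ such that $k|c_k|\leq Cr^k+C\sum_{l\leq k}r^{k-l}|c_l|$. Induction on $k\geq3C$ gives $|c_k|=O((2r)^k)$.
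\end{proof}

\subsection{Pole Structure and Filling Fractions}

From now on all $t_j\neq0$. The following statement is proved in Appendix~\ref{a:cont}.

\begin{lem}\label{l:poles}
Every $W_{g,n|m}$ extends meromorphically to $\Sigma^{n+m}$. It can have poles only where $z_i=\bar z_k$ for two of its arguments, or where an argument is a ramification point, a zero of $M$ on $\Sigma_-$, or $\infty_-$.
\end{lem}

Let $\cB_j$ be a path from $\infty_+$ to $\infty_-$ that changes sheet once, through the interior of the $j$th cut. We require its projection to avoid the other discs and fixed small neighbourhoods of the remaining zeros of $V'$.

\begin{prop}\label{p:var}
Let $s\geq2$ and $n+m\geq1$. For every $\beta>0$ and $J,K$ on $\Sigma_+$,
\begin{equation}\label{var}
\partial_{t_j}W_{g,n|m}(J|K)=\frac12\int_{\cB_j}W_{g,n+1|m}(z_0,J|K)\,dx_0 .
\end{equation}
The path may pass on either side of the poles conjugate to the points of $J$ and $K$.
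\end{prop}

Bosonic formulae of this type \cite{EO,Os3} are deduced from a recursion that is already known to be complete. That route is closed to us, since we need \eqref{var} in order to complete the recursion. In Appendix~\ref{a:var} we show instead that the first failure of \eqref{var} would be a zero mode with coordinates that stay constant as $V$ varies. These coordinates change sign when two critical points of $V$ circle each other, so they vanish.

Following Chekhov and Eynard \cite{CE1}, define
\begin{equation}\label{D}
\sD f=-\oint Vf\,dx+\frac12\sum_jt_j\int_{\cB_j}f\,dx .
\end{equation}
Equations \eqref{ins}, \eqref{hom} and \eqref{var} combine into the dilaton equation
\begin{equation}\label{dil}
\sD\,W_{g,n+1|m}(\cdot,J|K)=(2-2g-n-m)\,W_{g,n|m}(J|K).
\end{equation}

\subsection{Fixing the Zero Modes}

For $n=0$, the unknown $\zeta$ seems to appear on both sides of \eqref{dil}. In fact it drops out on the left.

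\begin{lem}\label{l:drop}
Let $s\geq2$. For every $\zeta\in\Lambda^m\cN$ we have $\sD\sK R[\zeta]=0$.
\end{lem}

\begin{proof}
Both $S(x,X_i)$ and $\zeta_i$ are of the form $f(x)/\sqrt{\sigma(x)}$ with $f$ holomorphic in the discs. The Wronskian of two such functions is $(f_1f_2'-f_1'f_2)/\sigma$. So $R[\zeta]$ is meromorphic in the discs, with at most simple poles at the branch points. By \eqref{PK}, the differential $\sK R[\zeta]\,dx$ is odd and has zero periods. Its only poles are at the ramification points, and they are at most double. By \eqref{B}, $\sK R[\zeta]$ is therefore a linear combination of the functions
\[
B_a(x)=\lim_{x'\to a}\sqrt{x'-a}\;W_{0,2|0}(x,x'|),\qquad a\in\{a_1,b_1,\dots,a_s,b_s\}.
\]
By \eqref{dil}, $\sD B_a=\lim_{x'\to a}\sqrt{x'-a}\;W_{0,1|0}(x')$. This is zero, because $W_{0,1|0}=y+V'$ is bounded near $a$.
\end{proof}

We may thus apply $\sD$ to \eqref{split} and discard the last term. Collecting our results, we have proved:

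\begin{thm}\label{main}
Consider the formal supereigenvalue model with $\beta>0$ and $s\geq1$ cuts. Its genus $g$ correlation functions converge for small $t$ and are meromorphic on the spectral curve \eqref{curve}. They are computed as follows, in the order fixed at the start of this section.

The initial data $y$, $B$ and $S$ are given by \eqref{curve}, \eqref{B} and \eqref{S}. All other correlation functions at $\Psi=0$ are given by
\begin{align}
W_{g,n+1|m}(\cdot,J|K)&=\sK R^B_g(\cdot\,;J|K),\\
W_{g,0|m}(|K)&=\begin{cases}\widehat W_{g,0|m}(|K),&m>s,\\[4pt]
\dfrac1{2-2g-m}\;\sD\,\sK\widehat R^B_g(\cdot\,;|K),&m\leq s.\end{cases}
\end{align}
Here $\sK$ and $\sD$ are defined in \eqref{PK} and \eqref{D}, $\widehat W_{g,0|m}$ is given by \eqref{recF}, and $\widehat R^B_g$ is \eqref{RB} with $\widehat W_{g,0|m}$ in place of $W_{g,0|m}$. The correlation functions for a polynomial fermionic potential $\Psi$ are the finite sums \eqref{Psi}.
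\end{thm}

\subsection{Examples}

\subsubsection{Undeformed Models}

For $\beta=1$ the recursion takes the familiar form of residues at branch points. Suppose that the $\omega_{g,n|m}$ of level $\geq0$ computed so far are odd under the involution in each argument, as $B$ and $S$ are. Since $Q=0$, the next $R^B$ and $R^F$ are rational in $x$. The integral in \eqref{PK} is then a sum of residues at the branch points. By Lemma \ref{l:inv}, the next function is again odd in each argument, with poles only at the ramification points.

The operator $\sD$ localizes too. Let $F=\sK\widehat R^B_g$, and let $G$ be its odd primitive near each cut. Cauchy's formula and the vanishing of the periods give $F(x)=-\sum_a\Res_{x'=a}B(x,x')G(x')\,dx'$. For $x'$ near a branch point, \eqref{dil} gives $\sD B(\cdot,x')=y(x')$. Hence
\begin{equation}
\sD F=\sum_a\Res_{x=a}\Big(\int_a^xy\,dx\Big)F(x)\,dx .
\end{equation}

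\subsubsection{One and Two Cuts}

For $s=1$ the case $m\leq s$ never occurs, so $\sK$ and $\sP$ alone solve the model for every $\beta$. Formula \eqref{S} becomes
\[
S(x,x')=\frac{(x-a)(x'-b)+(x-b)(x'-a)}{2(x-x')\sqrt{\sigma(x)}\sqrt{\sigma(x')}}=(x-x')B(x,x'),
\]
in agreement with \cite{BO}.

For $s=2$ we can test the zero-mode part of \eqref{S}, which the fermionic loop equation does not see. Let $e=e_1-e_2$ and $\varrho_j=(a_j-b_j)/2$. To leading order,
\[
w_\epsilon\propto1+\frac{\epsilon_1\epsilon_2\varrho_1\varrho_2}{e^2},\qquad
r_\epsilon(x)r_{-\epsilon}(x')=\exp\sum_j\epsilon_j\phi_j,\qquad\phi_j=\frac{\varrho_j(x-x')}{(x-e_j)(x'-e_j)} .
\]
The leading terms of $(x-x')S$ with poles at both $e_1$ and $e_2$ are $\frac14\phi_1^2\phi_2^2+\phi_1\phi_2\varrho_1\varrho_2/e^2$. Taking residues and using \eqref{width},
\[
\oint_1dx\oint_2dx'\,S(x,x')=\Big(\frac12-1\Big)\frac{\varrho_1^2\varrho_2^2}{e^3}+\cdots=-\frac{2t_1t_2}{u_1u_2\,e^3}+\cdots .
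\]
Gaussian perturbation theory gives the same value for $\hbar^{-2}\vev{\pi_0^1\pi_0^2}$, from the term $2\pi^1_1\pi^2_1/e^3$ of \eqref{I} and $\vev{\pi_0\pi_1}=\hbar^2t/u$.

\section{Discussion}

Theorem \ref{main} solves formal Neveu-Schwarz supereigenvalue models for any number of cuts and any $\beta$. It makes no use of the quadratic truncation, which by Theorem \ref{t:trunc} is special to the case treated in \cite{BO}.

Several cases are not covered. We assumed that each cut carries an even number of eigenvalues. If two cuts carry odd numbers, their Gaussian normalizations vanish, and we expect a different Ising block to replace \eqref{S}. We have not treated the Ramond sector, the asymptotics of convergent integrals, or the $\Psi$-independent part of the free energy.

Our variational formula and dilaton equation are proved for the curves that come from supereigenvalue models. They do not settle the corresponding questions of \cite{AKOO} for general super spectral curves. However, the cancellation in Lemma \ref{l:drop} comes from the order of the poles at the branch points. This suggests that the dilaton equation may single out the holomorphic parts in that setting as well.

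\appendix

\section{Derivation of the Super-Loop Equations}\label{a:ward}

Let $e^{\mathcal A}$ be the integrand of \eqref{Z} at $\Psi=0$. Write $\lambda_{ik}=\lambda_i-\lambda_k$, $f_{ik}=(f(\lambda_i)-f(\lambda_k))/\lambda_{ik}$, $f_{ii}=f'(\lambda_i)$, and $\tilde f_{ik}=(f_{ii}+f_{kk}-2f_{ik})/\lambda_{ik}$. For $\beta>1$ the integrand vanishes on the walls of the chambers. Integration by parts, order by order in $\mathcal I$, gives
\[
\vev{L_f\cO}+\Big\langle\Big(L_f\mathcal A+\tfrac12\sum_if_{ii}\Big)\cO\Big\rangle=0,\qquad
\vev{G_f\cO}+\Big\langle\Big(G_f\mathcal A-\sum_i\theta_if_{ii}\Big)\cO\Big\rangle=0 .
\]
We have
\begin{gather*}
L_f\log(\lambda_{ik}-\theta_i\theta_k)=f_{ik}-\tfrac12\theta_i\theta_k\tilde f_{ik},\qquad
G_f\log(\lambda_{ik}-\theta_i\theta_k)=-(\theta_i+\theta_k)f_{ik},\\
\oint f\rho^2dx=\hbar^2\beta\sum_{i,k}f_{ik},\quad
\oint f\rho\psi\,dx=\hbar^2\beta\sum_{i,k}\theta_if_{ik},\quad
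\oint f\psi'\psi\,dx=-\hbar^2\beta\sum_{i<k}\theta_i\theta_k\tilde f_{ik}.
\end{gather*}
The diagonal terms are left with a coefficient $1-\beta$ and give the terms in $Q$. This proves \eqref{L} and \eqref{G} for $\beta>1$. The Gaussian integrals converge and are analytic for $\beta>0$, so the identities hold there too.

The vector fields act on the resolvents by
\begin{align*}
L_f\rho(x_1)&=\oint\frac{f\rho\,dx}{(x-x_1)^2},&
L_f\psi(X)&=\frac12\oint f\Big(\frac{\psi'}{x-X}+\frac{\psi}{(x-X)^2}\Big)dx,\\
G_f\rho(x_1)&=-\oint\frac{f\psi\,dx}{(x-x_1)^2},&
G_f\psi(X)&=-\oint\frac{f\rho\,dx}{x-X}.
\end{align*}
Take $\cO$ to be a product of resolvents in \eqref{L} and \eqref{G}, and pass to cumulants. The left-hand sides are absorbed by replacing $W_{0,2|0}$ with $B$ and $W_{0,0|2}$ with $S$ in the products on the right. The identities hold for all $N_j$, so they hold as series in $t$ and $\hbar$. Since $f$ is arbitrary on each disc, we obtain \eqref{loop}.

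\section{Continuation to the Second Sheet}\label{a:cont}

\subsection{Proof of Lemma \ref{l:poles}}

The claim is clear for $W_{0,1|0}=y+V'$. We use induction on the level and, within a level, continue the arguments to $\Sigma$ one at a time. To continue the argument $x$, solve \eqref{global} for $W(x,I)$. The function $\widetilde R$ involves lower levels only. The coefficients of $[V'W]_+$ are combinations of Taylor coefficients of $W(x,I)$ at $\infty_+$, so they are meromorphic in the arguments already continued. The terms \eqref{dd} create poles only at $z=\bar z_i$, derivatives create poles only at ramification points, and division by $y$ creates poles only at its zeros. Finally, an argument at $\infty_+$ or at a zero of $M$ on $\Sigma_+$ gives no pole. Indeed, each of these conditions defines an irreducible divisor that meets the region outside the discs, where $W$ is holomorphic. \qed

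\subsection{Growth at Infinity}

Write $\|x\|=1+|x|$. Let $\Omega_\varepsilon$ be the set of configurations of finite points of $\Sigma$ such that:
\begin{itemize}
\item every $x_i$ is at distance at least $\varepsilon$ from the cuts;
\item if $z_i\in\Sigma_-$, then $x_i$ is at distance at least $\varepsilon$ from the zeros of $M$;
\item if $z_i$ and $z_k$ are on opposite sheets, then $|x_i-x_k|\geq\varepsilon\max(\|x_i\|,\|x_k\|)$.
\end{itemize}

\begin{lem}\label{l:growth}
On every $\Omega_\varepsilon$, a correlation function of level $\chi\geq0$ is $O(\prod_i\|x_i\|^{-1/2})$, where the product runs over all its arguments. If $\chi\geq1$, if $z_0\in\Sigma_-$ is bosonic, and if all other arguments $I$ are on $\Sigma_+$, then
\begin{equation}\label{tail}
W(z_0,I)=\frac1{y(z_0)}\sum_{l=0}^{d-3}x_0^l\,h_l(I)+O\Big(\|x_0\|^{-d}\prod_{x_i\in I}\|x_i\|^{-1/2}\Big).
\end{equation}
The $h_l$ are holomorphic on $\Sigma_+$ and vanish at $\infty_+$ in each argument.
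\end{lem}

\begin{proof}
The first bound is clear when all arguments are on $\Sigma_+$. At level $0$ it follows from the oddness of $B$ and $S$ in each argument, and from \eqref{global} for $W_{\frac12,1|0}$.

Let $\chi\geq1$, and assume the bound at lower levels, for all $\varepsilon$. By Cauchy's estimate on discs of radius proportional to $\|x_i\|$, each derivative gains a factor $\|x_i\|^{-1}$. We estimate \eqref{dd} by a derivative when $|x-x_i|$ is small compared with $\|x\|$, and term by term otherwise. This gives
\begin{equation}\label{Rbound}
\widetilde R(x,I)=O\Big(\|x\|^{-1}\prod_{x_i\in I}\|x_i\|^{-1/2}\Big).
\end{equation}
Now use induction on the number of arguments on $\Sigma_-$, and let $x$ have the largest modulus among them. For a large constant $C$,
\[
[V'(x)W(x,I)]_+=\frac1{2\pi i}\int_{|x'|=2|x|+C}\frac{V'(x')W(x',I)}{x'-x}\,dx',\qquad x'\in\Sigma_+,
\]
since $W(x',I)$ has no pole outside this circle. By induction the integral is $O(\|x\|^{d-3/2}\prod_i\|x_i\|^{-1/2})$. As $1/y=O(\|x\|^{1-d})$, equation \eqref{global} gives the first bound. Equation \eqref{tail} is \eqref{global} combined with \eqref{Rbound}.
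\end{proof}

\section{Derivation of \eqref{var}}\label{a:var}

Throughout this appendix $s\geq2$, and hence $d\geq3$.

\subsection{Solutions of the Linearized Equations}

Let $\mathcal U$ be a space of polynomials. Consider functions $Y_{g,n|m}$, for $n+m\geq1$ and $m$ even, with the symmetries of $W_{g,n|m}$ and locally holomorphic in $V$ and $t$. We call them a \emph{$\mathcal U$-family} if:
\begin{enumerate}
\item[(a)] they are holomorphic on $\Sigma_+$ and vanish at $\infty_+$ in each argument, and $Y_{0,1|0}=0$;
\item[(b)] their periods $\oint_j$ in bosonic arguments vanish;
\item[(c)] for each equation \eqref{global}, the linearization of $yW+\widetilde R$ in the direction $Y$ is a polynomial in $x$;
\item[(d)] $\delta_UY_{g,0|m}=-\oint UY_{g,1|m}\,dx$ for all $U\in\mathcal U$.
\end{enumerate}

\begin{lem}\label{l:rigid}
In a non-zero $\mathcal U$-family, the first member that is not identically zero is some $\zeta=Y_{g,0|m}\in\Lambda^m\cN$. Its coordinates
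\begin{equation}\label{coord}
\zeta_{j_1\cdots j_m}=\prod_{i=1}^m(a_{j_i}-b_{j_i})^{-1/2}\;(\ell_{j_1}\otimes\cdots\otimes\ell_{j_m})\,\zeta,\qquad j_1<\cdots<j_m,
\end{equation}
satisfy $\delta_U\zeta_{j_1\cdots j_m}=0$ for all $U\in\mathcal U$.
\end{lem}

\begin{proof}
For the first non-zero member, (c) says that $yY$ is a polynomial in each argument. By Lemma \ref{l:inv} it lies in $\cN$ in each argument. By (b) it has no bosonic argument.

All earlier members vanish. So, as in \eqref{split}, condition (c) says that $yY_{g,1|m}+R[\zeta]$ is regular in the discs. For $(g,m)=(0,2)$ this follows by linearizing $R^B_0(x;|X_1,X_2)$, which is quadratic in $S$. By (d) and \eqref{vR},
\[
\delta_U\zeta=\oint vR[\zeta]\,dx=\sum_i\oint S(x,X_i)\,\cL_v\zeta_i\,dx .
\]
Moving the $X_i$ inside the contours adds $\sum_i\cL_v^{(i)}\zeta$ to the left-hand side, where $\cL_v^{(i)}$ acts on $X_i$. Now apply $\ell_{j_1}\otimes\cdots\otimes\ell_{j_m}$. The right-hand side vanishes by Proposition \ref{p:S}. By \eqref{flat} we get $(\delta_U-\sum_i\kappa_{j_i})(\ell_{j_1}\otimes\cdots\otimes\ell_{j_m})\zeta=0$, which is the claim.
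\end{proof}

\subsection{Absence of Residues}

Bosonic analogues of the next lemma appear in \cite{KO,Os2}.

\begin{lem}\label{l:res}
Let $z_0$ be a bosonic argument and $I\neq\emptyset$. Then $W(z_0,I)\,dx_0$ has no residue at the points $\bar z_i$, for $z_i\in I$, or at the ramification points.
\end{lem}

\begin{proof}
Regard $\oint_1W(x_0,I)\,dx_0$ as a function of $z_i$, with the other arguments fixed on $\Sigma_+$. It is meromorphic away from the lift of $\partial D_1$ to $\Sigma_-$. The complement of that circle is connected, because $s\geq2$. By \eqref{per} the function vanishes on $\Sigma_+$, so it vanishes on the whole complement. Its jump across the circle is, up to sign, the residue at $z_0=\bar z_i$. This residue is meromorphic in $I$, so it vanishes identically.

Next fix a ramification point $a$, and set $Y_{g,n|m}=\Res_{z_0=a}W_{g,n+1|m}(z_0,\cdot)\,dx_0$. Condition (a) follows from Lemma \ref{l:poles} and \eqref{B}. Conditions (b) and (d) follow, for every polynomial $U$, by continuing \eqref{per} and \eqref{ins} to $z_0$ near $a$. For (c), take the residue of \eqref{global} with $z_0$ as an extra argument. The term \eqref{dd} produced by $z_0$ is a total derivative, and the remaining terms give the linearization.

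Suppose this family is non-zero, and take $\zeta_{j_1\cdots j_m}\neq0$ as in Lemma \ref{l:rigid}. Let $j=j_1$. Choose a polynomial $U$ equal to $\frac12u_j(x-e_j)^2+O((x-e_j)^3)$ at $e_j$, and to $O((x-e_k)^3)$ at the other $e_k$. Consider the loop of potentials $V+(e^{i\phi}-1)U$, for $0\leq\phi\leq4\pi$. It may raise the degree of $V$, which is harmless: convergence and continuation near the cuts use only an upper bound on the degree. By \eqref{width}, $a_j-b_j$ turns once around zero, while the other $a_k-b_k$ do not wind. Every branch point returns to itself, and so does $\zeta$. Hence the coordinate \eqref{coord} changes sign. But it is constant along the loop, which is a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{p:var}}

Put $F_{g,n|m}=\frac12\int_{\cB_j}W_{g,n+1|m}(z_0,\cdot)\,dx_0$ and $Y=\partial_{t_j}W-F$. We first show that $Y$ is a $\mathcal U$-family, where $\mathcal U$ consists of the polynomials of degree at most $d-2$.

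\emph{Condition} (a). The integral $\int_{\cB_j}\mathbf B(z,\cdot)$ has simple poles at $\infty_\pm$ with residues $\mp1$, no other poles, and zero periods $\oint_k$ for $k\neq j$. So it equals $\eta_j\,dx$. The same holds for the conjugate path with its orientation reversed. Thus \eqref{B} gives $F_{0,1|0}=\eta_j$. Also $\partial_{t_j}y=\eta_j$, by Lemma \ref{l:inv} and \eqref{per}, since $y\,\partial_{t_j}y$ is a polynomial. Hence $Y_{0,1|0}=0$.

The other integrals converge by \eqref{tail}. By Lemma \ref{l:res} the path can be moved across the points $\bar z_i$, so $F$ is holomorphic at finite points of $\Sigma_+$. When one argument tends to $\infty_+$, we route the end of the path away from it, and \eqref{tail} shows that $F\to0$.

\emph{Condition} (c). Integrate \eqref{global} over an extra bosonic argument $z_0\in\cB_j$. The term \eqref{dd} produced by $z_0$ is a total derivative, and its boundary values vanish by Lemma \ref{l:growth}. The remaining terms of $yW+\widetilde R$ give the linearization in the direction $2F$. The integral of $[V'W]_+$ therefore converges for every $x$ in an open set, so it converges coefficientwise to a polynomial. For $\partial_{t_j}W$, we differentiate \eqref{global}.

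\emph{Conditions} (b) \emph{and} (d). For $\partial_{t_j}W$ these follow from \eqref{per} and \eqref{ins}. Let $F(x,I)$ have level $\geq0$, with $x$ bosonic. We claim that, for $U\in\mathcal U$,
\begin{equation}\label{swap}
-\oint U(x)F(x,I)\,dx=\frac12\int_{\cB_j}\delta_UW(z_0,I)\,dx_0 .
\end{equation}
Deform the $x$-contour to $|x|=2\Lambda$, with $\Lambda$ large, and cut $\cB_j$ at the point of $\Sigma_-$ where $|x_0|=\Lambda$. On the first part of the path we may exchange the two integrals and use the continuation of \eqref{ins}. We route the second part along $|x_0|=\Lambda$ and then outwards, in the direction opposite to $x$. There the first term of \eqref{tail} contributes $O(\Lambda^{-1})$, because $\oint Uh_l\,dx$ does not depend on $\Lambda$. The second term contributes $O(\Lambda^{d-1}\cdot\Lambda^{1-d}\cdot\Lambda^{-1/2})$. Letting $\Lambda\to\infty$ proves \eqref{swap}, and with it (d).

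Taking $U=1$ in \eqref{swap} gives $\sum_k\oint_kF\,dx=0$. For $k\neq j$ the path avoids $D_k$, so $\oint_kF\,dx=0$ by exchanging the integrals and continuing \eqref{per}. This proves (b).

\emph{Monodromy.} Suppose that $Y\neq0$, and take $\zeta_{j_1\cdots j_m}\neq0$ as in Lemma \ref{l:rigid}. Let $k=j_1$ and $l=j_2$. By analyticity we may take $V$ generic, so that the segment $[e_k,e_l]$ contains no other zero of $V'$. Keep the leading coefficient and the other zeros of $V'$ fixed. Move $e_k$ and $e_l$ symmetrically towards their midpoint, once around it, and back. Along this loop $V'$ changes by polynomials of degree $d-3$, so the variations of $V$ lie in $\mathcal U$, and $\zeta_{j_1\cdots j_m}$ is constant.

The path $\cB_j$ is dragged only near the segment and inside the discs, where $M$ has no zeros, and it still crosses only the $j$th cut. So it changes by a combination of the cycles $\partial D_i\subset\Sigma_+$ and of small loops around the ramification points and the points $\bar z_i$. These do not contribute, by \eqref{per} and Lemma \ref{l:res}. Thus $\zeta$ returns to itself. So does each $\ell_i$, since it is symmetric in $a_i$ and $b_i$.

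On the other hand, $u_k$ and $u_l$ each wind once around zero in the same direction, and the other $u_i$ do not wind. By \eqref{width}, $a_k-b_k$ and $a_l-b_l$ each make half a turn in the same direction. The prefactor in \eqref{coord} therefore changes sign. This contradicts the constancy of $\zeta_{j_1\cdots j_m}$. Hence $Y=0$. \qed

\end{document}
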